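\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\rE}{\mathrm E}
\newcommand{\rP}{\mathrm P}
\newcommand{\B}{\mathrm B}
\newcommand{\one}{\mathbf 1}

\title[Maximum of the critical polymer: a short proof]
{A Short Proof for the Maximum of the Critical Two-Dimensional Directed Polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cosco, Nakajima and Zeitouni showed that in the critical window, the logarithm of the
partition function of the two-dimensional Gaussian directed polymer, maximized over a
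diffusive box of starting points, is $(2\sqrt2+o(1))\sqrt{\log N}$ in probability.
We give a short, self-contained proof. The partition function is bounded by a product of
Hilbert--Schmidt norms, which makes continuity estimates in the starting point unnecessary.
Neither the subcritical version of the theorem nor earlier moment bounds are used.
\end{abstract}
\maketitle

\section{Main result}

Consider a simple random walk $(S_n)$ on $\Z^2$, with law $\rP_x$ and expectation $\rE_x$
when $S_0=x$. The environment is an i.i.d.\ standard Gaussian family
$(\omega(n,y))_{n\ge1,\,y\in\Z^2}$, with law $\PP$ and expectation $\E$.
Given $\vartheta\in\R$, the critical window corresponds to
\begin{equation}\label{eq:beta}
 \beta_N^2:=\frac{1-\vartheta/\log N}{R_N},\qquad
 R_t:=\sum_{1\le n\le t}\rP_0(S_{2n}=0)=\frac{\log t}{\pi}+O(1).
\end{equation}
Let $|\cdot|$ be the supremum norm, $\B(x,r):=\{y\in\Z^2:|y-x|\le r\}$ and $\B(r):=\B(0,r)$.
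The partition function and the maximum of its logarithm are
\[
 Z_N(x):=\rE_x\Big[\prod_{n=1}^N e^{\beta_N\omega(n,S_n)-\beta_N^2/2}\Big],\qquad
 \mathfrak M_N:=\max_{x\in\B(\sqrt N)}\log Z_N(x).
\]
We give a new proof of the following result.

\begin{theorem}[Cosco, Nakajima and Zeitouni \cite{CNZ-crit}]\label{thm:main}
For every $\vartheta\in\R$, the ratio $\mathfrak M_N/\sqrt{\log N}$ tends to $2\sqrt2$
in probability as $N\to\infty$.
\end{theorem}

\subsection{Motivation and previous results}
Under the scaling $\beta_N=\hat\beta/\sqrt{R_N}$, the polymer has a phase transition at
$\hat\beta=1$ \cite{CSZ17}, and the window \eqref{eq:beta} leads to the critical stochastic
heat flow \cite{CSZ23}. For $\hat\beta<1$, the leading order of the maximum was found in
\cite{CNZ-sub}, using the high moment bounds of \cite{CN}, which refine those of \cite{CZ}.
It agrees with the maximum of branching models with scale-dependent variance \cite{BK,FZ}.

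The proof of Theorem~\ref{thm:main} in \cite{CNZ-crit} treats times up to $N^{1-\varepsilon}$
by means of \cite{CNZ-sub,CN}. For later times it controls ratios of partition functions
uniformly in the starting point. This is done by chaining, and the increments are estimated
through a chaos expansion over dyadic blocks and a path-swapping identity.

Our upper bound involves no ratios and no increments. Its main new step is the factorization
in Proposition~\ref{prop:factor}, whose factors are estimated by a classical martingale
inequality \cite{Burkholder,Garsia}. We also prove the required moment bound directly.
We start from a collision expansion, as in \cite{CZ,CN}, but replace the analysis of diagrams
by one test function of the times elapsed since each walk last collided.
(A Markov chain of collision times is used in \cite{LW} to study moments of the stochastic
heat flow.)

Like that of \cite{CNZ-sub}, our lower bound follows Kistler's multiscale second moment
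method \cite{Kistler}. Comparisons of the partition function with a product over independent
time blocks appear in \cite{CD,GT}. The tail bounds come from Ehrhard's inequality, in the
manner of Paouris and Valettas \cite{PV,Valettas}. Liu and Xie \cite{LX} brought this type of
convexity to polymers, building on work of Chen \cite{Chen}.

Apart from textbook inequalities, the only results used without proof are the asymptotics of
$R_t$, the local central limit theorem, and Ehrhard's inequality.

\subsection{Notation}
Put $L:=\log N$, $\beta:=\beta_N$ and $\xi(n,y):=e^{\beta\omega(n,y)-\beta^2/2}$. The variables
$\xi$ have mean one and variance $\sigma^2:=e^{\beta^2}-1$. By \eqref{eq:beta},
\begin{equation}\label{eq:window}
 \pi/\beta^2=L+O(1),\qquad \pi/\sigma^2=L+O(1).
\end{equation}
The letters $u=(a,y)$ and $v=(b,z)$ stand for space-time points, and $\rE_u$ refers to the walk
with $S_a=y$. For $b>a$ and real $t\ge a$, let
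\[
 Z(u,v):=\rE_u\Big[\prod_{a<n<b}\xi(n,S_n)\,\one_{\{S_b=z\}}\Big],\qquad
 Z_t(u):=\rE_u\Big[\prod_{a<n\le t}\xi(n,S_n)\Big].
\]
We set $Z(u,v):=0$ if $b\le a$, and $Z_t(x):=Z_t((0,x))$. For real $1\le s\le t$, the
partition function with disorder only during $[s,t]$ is
\[
 X_{s,t}(x):=\rE_x\Big[\prod_{s\le n\le t}\xi(n,S_n)\Big],\qquad X_{s,t}:=X_{s,t}(0).
\]

\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains moment and tail bounds. The proof of the main one,
Proposition~\ref{prop:moments}, is postponed to Section~\ref{sec:moments}.

The upper bound is proved in Section~\ref{sec:upper}. Cutting the path at a sequence of times
writes $Z_N(x)$ as a product of matrices with entries $Z(u,v)$, and we bound each matrix by its
Hilbert--Schmidt norm. This norm only grows when rows are added. Hence a single random variable
controls the factor for a time interval $(s,t)$ for all $x$ in a box of radius $\sqrt s$.
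After averaging over the cutting times, the squared norm becomes the bracket of a martingale,
and its moments are bounded by those of $X_{s,t}$. With $\ell=\log(N/t)$, its $L^m$ norm is then
at most about $(t/s)^{m/(2\ell)}$, while maximizing over $t/s$ boxes costs $(t/s)^{1/m}$.
The best choice is $m=\sqrt{2\ell}$, and summing over the scales gives
$\int_0^L\sqrt{2/\ell}\,d\ell=2\sqrt{2L}$.

The lower bound is proved in Section~\ref{sec:lower}. We find a point at which the partition
functions of several disjoint time blocks are all large, and show that the environment at the
remaining times costs little.

\subsection{Conventions}
All statements are for large $N$. Constants $c,C>0$ vary between occurrences. They may depend on
$\vartheta$ and on other parameters declared fixed, but never on $N$. We write $\|\cdot\|_m$ for the
norm of $L^m(\PP)$, $|\cdot|_2$ for a Euclidean norm, and $r_-:=\max(-r,0)$.
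An event holds \emph{with high probability} if its probability tends to one.

\section{Preliminaries}\label{sec:prelim}

Let $p_n(y):=\rP_0(S_n=y)$. The sum and the difference of the coordinates of $S$ are independent
one-dimensional walks, so for $n\ge1$,
\begin{equation}\label{eq:pn}
 p_n(y)\le 4^{-n}\binom{n}{\lfloor n/2\rfloor}^2\le\frac{2}{\pi n}.
\end{equation}

\subsection{Positive moment bounds}
For an integer $q\ge2$ and independent walks $S^1,\dots,S^q$, integrating out the environment gives
\begin{equation}\label{eq:replica}
 \E[X_{s,t}^q]=\rE_0^{\otimes q}\exp\Big(\beta^2\sum_{s\le n\le t}\ \sum_{i<j}
 \one_{\{S^i_n=S^j_n\}}\Big).
\end{equation}

\begin{proposition}\label{prop:moments}
Fix $\eta\in(0,1)$. There are constants $m_0\ge4$ and $C$ such that, if $1\le s\le t\le N$,
$\ell:=\log(N/t)$ and $m_0\le m\le\ell^{9/10}$, then
\[
 \|X_{s,t}\|_m\le \frac{CL}{\ell}\,\Big(\frac ts\Big)^{(1+\eta)m/(2\ell)} .
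\]
\end{proposition}

A more precise exponent is obtained in \cite{CN} when $\binom m2\le\alpha\ell$ with $\alpha<1$,
but we need larger $m$ as well. We also use three standard second moment estimates.

\begin{lemma}\label{lem:second}
Fix $0<\alpha<\alpha'<1$.
\begin{enumerate}
\item[(a)] $\E[Z_N(u)^2]\le L^C$ for every $u=(a,y)$ with $0\le a\le N$.
\item[(b)] $\E[Z(u,v)^2]\le Cn^{-2}$ whenever $1\le n:=b-a\le N^{\alpha'}$.
\item[(c)] If $s=N^{\alpha+o(1)}$ and $t=N^{\alpha'+o(1)}$, then
$\liminf_N\E[X_{s,t}^2]\ge(1-\alpha)/(1-\alpha')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two walks carry the weight $\prod_n(1+\sigma^2\one_{\{S^1_n=S^2_n\}})$, which we expand according to
the number $r$ of selected collision times. A gap of length $n$ between two such times contributes
$\sum_yp_n(y)^2=p_{2n}(0)$.

(a) Let $f(n):=\sup_{x,y}\E[Z_n(x)Z_n(y)]$. This function is nondecreasing, and it is
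submultiplicative by the Markov property. By Cauchy--Schwarz and the expansion,
$f(n)=\E[Z_n(0)^2]\le\sum_{r\ge0}(\sigma^2R_n)^r$. By \eqref{eq:window}, there is an integer
$j=j(\vartheta)$ with $\sigma^2R_{\lceil N/j\rceil}\le1-1/L$. Thus $f(N)\le L^j$.

(b) One of the $r+1$ gaps has length at least $n/(r+1)$. Apply \eqref{eq:pn} to this gap and sum
freely over the other $r$ space-time increments. This gives the bound
$n^{-2}\sum_{r\ge0}(r+1)^3(\sigma^2R_n)^r$, and $\sigma^2R_n\le\alpha'+o(1)$.

(c) For $r\ge1$, require the first time and all subsequent gaps to be at most $t/r$. The $r$-th term
is then at least $\sigma^{2r}(R_{t/r}-R_s)R_{t/r}^{r-1}$, which tends to
$(\alpha'-\alpha)(\alpha')^{r-1}$. Sum over $r$ using Fatou's lemma, and add $1$ for $r=0$.
\end{proof}

\subsection{Tail bounds from convexity}
Let $W>0$ be a finite positive combination of exponentials of linear forms in finitely many of the
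variables $\omega$. Every nonzero partition function is of this kind. By H\"older's inequality,
$\log W$ is convex in $\omega$. Let $G$ be a standard Gaussian variable with distribution
function $\Phi$. Ehrhard's inequality \cite{Ehrhard} states that
\[
 \Phi^{-1}\big(\nu(\theta A+(1-\theta)A')\big)\ge
 \theta\,\Phi^{-1}(\nu(A))+(1-\theta)\,\Phi^{-1}(\nu(A'))
\]
for the standard Gaussian measure $\nu$ on $\R^d$, convex sets $A,A'$ of positive measure, and
$\theta\in(0,1)$. Applied to sublevel sets, it shows that $r\mapsto\Phi^{-1}(\PP(\log W\le r))$ is
concave. Passing to the generalized inverse,
\begin{equation}\label{eq:chi}
 \log W\ \text{has the law of}\ \chi(G),\qquad \chi:\R\to\R\ \text{convex and nondecreasing}.
\end{equation}

\begin{lemma}\label{lem:tails}
Let $W$ be as above and let $U\ge2$.
\begin{enumerate}
\item[(a)] If $\E W=1$ and $\E W^2\le U$, then $\E(\log W)_-\le C(\log U)^{3/2}$ with $C$ absolute.
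\item[(b)] Let $\lambda,\delta>0$. If $\E W\le1$, $\E W^2\ge e^{\lambda^2}+\delta$ and $\E W^4\le U$,
then there is $g_0$, depending only on $\delta$ and $U$, such that
$\PP(\log W\ge\lambda(g-g_0))\ge\PP(G\ge g)$ for all $g\ge g_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $g_1:=\sqrt{2\log(4U)}$. By the Paley--Zygmund inequality,
$\PP(W>\frac12)\ge\frac1{4U}>\PP(G>g_1)$, so $\chi(g_1)\ge-\log2$. By Markov's inequality,
$\chi(g_1+1)\le-\log\PP(G\ge g_1+1)\le Cg_1^2$. Convexity now bounds the slope of $\chi$ on
$(-\infty,g_1]$ by $Cg_1^2$. Hence $\chi(G)_-\le\log2+Cg_1^2|g_1-G|$, and we take expectations.

(b) Choose $g_0$ with $U\,\PP(G>g_0)<\delta^2$, and let $V:=e^{\chi(G\wedge g_0)}$.
Then $\E V\le1$, and $\E V^2>e^{\lambda^2}$ by Cauchy--Schwarz. In particular $\chi(g_0)>0$.
Suppose that the left derivative of $\chi$ at $g_0$ is at most $\lambda$, and put
$V':=e^{\lambda G-\lambda^2/2}$. Then $V/V'$ is nonincreasing in $G$, while $V$ and $V'$ are
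nondecreasing. Chebyshev's association inequality, used twice under the probability measure
$V'\,d\PP$, gives
\[
 \E[V^2]\le\E[V]\,\E[VV']\le\E[V]^2\,\E[(V')^2]\le e^{\lambda^2},
\]
a contradiction. By convexity, $\chi(g)\ge\lambda(g-g_0)$ for all $g\ge g_0$.
\end{proof}

\section{Proof of the upper bound in Theorem \ref{thm:main}}\label{sec:upper}

For $s\ge1$ and a finite set $Q\subset\Z^2$, define the space-time slab
\[
 \Lambda_s(Q):=\{(a,y)\in\mathbb N\times\Z^2:\ s\le a<2s,\
 |y-x|\le2L\sqrt s\ \text{for some }x\in Q\}.
\]
For $t\ge2s$, put
\[
 D_{s,t}(Q):=\frac1s\Big(\sum_{u\in\Lambda_s(Q)}Z_t(u)^2\Big)^{1/2},\qquad
 H_{s,t}(Q):=\frac1s\Big(\sum_{u\in\Lambda_s(Q)}\ \sum_{v:\,b\le t}Z(u,v)^2\Big)^{1/2}.
\]
We write $x$ in place of $Q=\{x\}$. Both quantities are nondecreasing in $Q$, and $H_{s,t}(Q)$
depends only on the environment at times in the open interval $(s,t)$. We use the scales
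\[
 K:=\lfloor L^{1/3}\rfloor,\qquad \ell_k:=Lk^2/K^2,\qquad t_k:=Ne^{-\ell_k}\qquad(1\le k\le K).
\]
Thus $t_K=1$, $t_k\ge4t_{k+1}$ and $\ell_1\sim L^{1/3}$.

\subsection{Reduction to two propositions}
The following two statements are proved in Sections~\ref{sec:factor} and~\ref{sec:HS}.

\begin{proposition}\label{prop:factor}
With high probability, every $x\in\B(\sqrt N)$ satisfies
\begin{equation}\label{eq:factor}
 Z_N(x)\le1+C^K\,D_{t_1,N}(x)\,\prod_{k=1}^{K-1}H_{t_k/2,\,2t_k}(x)\,
 \prod_{k=1}^{K-1}H_{t_{k+1},\,t_k}(x).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:HS}
If $s\ge1$, $t\ge2s$, $2\le m\le L$ and $x\in\Z^2$, then
\[
 \|H_{s,t}(\B(x,\sqrt s))\|_m\le L^5\,\|X_{s,t}\|_m .
\]
\end{proposition}

The factors in the last product of \eqref{eq:factor} are independent. The short intervals
$(t_k/2,2t_k)$ are inserted for this reason only.

\begin{proof}[Proof of the upper bound]
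Fix $\eta\in(0,1)$. For $1\le s\le t$, the box $\B(\sqrt t)$ is covered by at most $Ct/s$ boxes of
radius $\sqrt s$. We use this to treat the three random terms in \eqref{eq:factor}.

\emph{Step 1: the final interval.} A slab $\Lambda_s(\B(x,\sqrt s))$ has at most $CL^2s^2$ points.
Covering $\B(\sqrt N)$ by boxes of radius $\sqrt{t_1}$ and using Lemma~\ref{lem:second}(a), we get
\[
 \E\max_{x\in\B(\sqrt N)}D_{t_1,N}(x)^2\le e^{\ell_1}L^C .
\]
So this maximum is at most $e^{o(\sqrt L)}$ with high probability.

\emph{Step 2: the short intervals.} Given $k$, let $\ell:=\ell_k-\log2$ and $m:=\ell^{9/10}$.
For a box $Q$ of radius $\sqrt{t_k/2}$, Propositions~\ref{prop:moments} and~\ref{prop:HS} give
$\|H_{t_k/2,2t_k}(Q)\|_m\le L^7$. Hence
\[
 \PP\big(H_{t_k/2,2t_k}(Q)>L^7e^{2L^{1/10}}\big)\le e^{-2mL^{1/10}}\le e^{-2\ell}.
\]
We need $Ce^{\ell}$ boxes to cover $\B(\sqrt N)$, and $Ke^{-\ell_1}\to0$. So with high probability,
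the first product in \eqref{eq:factor} is at most $(L^7e^{2L^{1/10}})^K=e^{o(\sqrt L)}$ for all
$x\in\B(\sqrt N)$.

\emph{Step 3: the long intervals.} Let $m_k:=\sqrt{2\ell_k}$ and
\[
 Y_k:=\max_{x\in\B(\sqrt{t_k})}\ \prod_{j=k}^{K-1}H_{t_{j+1},t_j}(x),\qquad Y_K=1 .
\]
Cover $\B(\sqrt{t_k})$ by $Ct_k/t_{k+1}$ boxes $Q$ of radius $\sqrt{t_{k+1}}$. On each $Q$, the
product is at most $H_{t_{k+1},t_k}(Q)$ times a translate of $Y_{k+1}$. These two variables are
independent, since they use disjoint time intervals. Bound the maximum of the $m_k$-th powers by
their sum, and then use Propositions~\ref{prop:moments} and~\ref{prop:HS} and $m_k\le m_{k+1}$:
\begin{align*}
 \|Y_k\|_{m_k}
 &\le (Ct_k/t_{k+1})^{1/m_k}\,\|H_{t_{k+1},t_k}(Q)\|_{m_k}\,\|Y_{k+1}\|_{m_k}\\
 &\le L^7\exp\Big((2+\eta)\frac{\ell_{k+1}-\ell_k}{m_k}\Big)\|Y_{k+1}\|_{m_{k+1}} .
\end{align*}
Now $K\log L=o(\sqrt L)$ and
\[
 \sum_{k=1}^{K-1}\frac{\ell_{k+1}-\ell_k}{m_k}
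 =\frac{\sqrt{2L}}K\sum_{k=1}^{K-1}\Big(1+\frac1{2k}\Big)=(1+o(1))\sqrt{2L}.
\]
Iterating, and covering once more, we obtain
\[
 \E\max_{x\in\B(\sqrt N)}\prod_{k=1}^{K-1}H_{t_{k+1},t_k}(x)
 \le Ce^{\ell_1}\|Y_1\|_{m_1}\le e^{(2+\eta+o(1))\sqrt{2L}} .
\]
By Markov's inequality, the first two steps and \eqref{eq:factor}, we have
$\mathfrak M_N\le(2+2\eta)\sqrt{2L}$ with high probability. Here $\eta$ can be taken arbitrarily small.
\end{proof}

\subsection{Factorization -- Proof of Proposition \ref{prop:factor}}\label{sec:factor}
Call a path started at $x$ \emph{good} if $|S_n-x|\le L\sqrt n$ for all $n\le N$. By Hoeffding's
inequality, the other paths contribute at most $CN^2e^{-L^2/2}$ to
$\E\sum_{x\in\B(\sqrt N)}Z_N(x)$. So with high probability they contribute at most $1$ to each $Z_N(x)$.
Also with high probability, $\omega(n,y)\le3\sqrt L$ for all $n\le N$ and $|y|\le2N$.
Then $\xi\le e^6$ at every point that a path can visit. We work on these two events.

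Let $J:=2K-1$ and
\[
 (s_1,\dots,s_J):=(t_K,\ t_{K-1}/2,\ t_{K-1},\ \dots,\ t_1/2,\ t_1).
\]
Then $s_1=1$, $2s_j\le s_{j+1}$ and $2s_J\le N$. A good path lies in $\Lambda_{s_j}(x)$ at every
integer time of $[s_j,2s_j)$, and there are at least $s_j/2$ such times. Therefore
\[
 \one_{\{S\text{ is good}\}}\le\prod_{j=1}^J\ \frac2{s_j}\sum_{u_j\in\Lambda_{s_j}(x)}
 \one_{\{S\text{ visits }u_j\}} .
\]
Insert this in $Z_N(x)$, apply the Markov property at $u_1,\dots,u_J$, and bound each $\xi(u_j)$
by $e^6$:
\[
 Z_N(x)\le1+\frac{(2e^6)^J}{s_1\cdots s_J}\sum_{u_1,\dots,u_J}
 Z((0,x),u_1)\,Z(u_1,u_2)\cdots Z(u_{J-1},u_J)\,Z_N(u_J).
\]
The sum is the product of a row vector, $J-1$ matrices and a column vector. By Cauchy--Schwarz it is
at most the product of their Euclidean (Hilbert--Schmidt) norms. The row vector is $p_1(\cdot-x)$,
of norm at most $1$. The $j$-th matrix has norm at most $s_jH_{s_j,2s_{j+1}}(x)$, and the column
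vector has norm $s_JD_{s_J,N}(x)$. This is \eqref{eq:factor}. \qed

\subsection{Martingale brackets -- Proof of Proposition \ref{prop:HS}}\label{sec:HS}
We need the following case of Burkholder's inequality, and recall its standard proof
\cite{Burkholder,Garsia}.

\begin{lemma}\label{lem:bracket}
Let $f_0$ be a fixed vector in a Euclidean space. Let $f(v)$ be random vectors in that space, with
finite moments, indexed by finitely many space-time points. Assume that each $f(v)$ depends only on
the environment strictly before the time of $v$. Then, for $m\ge2$,
\[
 \sigma\Big\|\Big(\sum_v|f(v)|_2^2\Big)^{1/2}\Big\|_m
 \le\sqrt m\,\Big\|\,\Big|f_0+\sum_v(\xi(v)-1)f(v)\Big|_2\,\Big\|_m .
\]
The same holds with ``after'' in place of ``before''.
\end{lemma}

\begin{proof}
Let $M:=f_0+\sum_v(\xi(v)-1)f(v)$ and $A:=\sigma^2\sum_v|f(v)|_2^2$. Define $M_n$ and $A_n$ by keeping
only the points with time at most $n$. Then $A_n$ is predictable and nondecreasing, and
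$|M_n|_2^2-A_n$ is a martingale. With $q:=m/2$,
\[
 \E A^q\le q\,\E\sum_nA_n^{q-1}(A_n-A_{n-1})
 =q\,\E\sum_nA_n^{q-1}\big(|M_n|_2^2-|M_{n-1}|_2^2\big)\le q\,\E\big[A^{q-1}|M|_2^2\big].
\]
The last step uses $A_n\ge A_{n-1}$ in the negative term and telescopes. H\"older's inequality gives
$\|A\|_q\le q\,\|\,|M|_2\|_m^2$. For the second statement, reverse time.
\end{proof}

Let $Q:=\B(x,\sqrt s)$ and $Q':=\B(x,4L\sqrt s)$. Telescoping the product of the weights $\xi$,
forward in time for the first identity and backward for the second, gives
\begin{align}
 Z_t(u)&=1+\sum_{v:\,b\le t}(\xi(v)-1)\,Z(u,v),\label{eq:forward}\\
 \sum_{x'\in Q'}X_{s,t}(x')&=|Q'|+\sum_{u:\,s\le a\le t}(\xi(u)-1)\,w(u)Z_t(u),\label{eq:backward}
\end{align}
where $w(u):=\sum_{x'\in Q'}p_a(y-x')=\rP_y(S_a\in Q')$. Chebyshev's inequality shows that
$w\ge\frac12$ on $\Lambda_s(Q)$. Apply Lemma~\ref{lem:bracket} to \eqref{eq:forward}, read as an
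identity between vectors indexed by $u\in\Lambda_s(Q)$. Then apply its time-reversed form to
\eqref{eq:backward}. We obtain
\[
 \sigma\|H_{s,t}(Q)\|_m\le\sqrt m\,\|D_{s,t}(Q)\|_m,\qquad
 \frac{\sigma s}2\,\|D_{s,t}(Q)\|_m\le\sqrt m\,|Q'|\,\|X_{s,t}\|_m .
\]
Since $2m|Q'|/(\sigma^2s)\le CmL^3\le L^5$, the proposition follows. \qed

\section{Proof of Proposition \ref{prop:moments}: High moments}\label{sec:moments}

Set $q:=\lceil m\rceil$ and $\gamma:=(1+\eta)m/(2\ell)$. Since $\gamma\le m^{-1/9}$, a large choice of
$m_0$ makes $q$ and $\ell$ large and $\gamma\log q$ small.

We use regularized versions of the functions $1/a$ and $a$. For real $a\ge0$, let
\[
 \kappa(a):=\frac1{1+a}+\frac{30}{(1+a)^2},\qquad \psi(a):=\exp\int_0^a\kappa(h)\,dh .
\]
The function $\kappa$ is convex and decreasing, and
\begin{equation}\label{eq:kappa}
 \kappa(a/2)\le4\kappa(a),\qquad 1+a\le\psi(a)\le C(1+a),\qquad 1\le\kappa\psi=\psi'\le C .
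\end{equation}
Moreover $\kappa(a)\ge\pi$ for $a\le2$, and $\kappa(a)\ge1/(a-1)$ for $a\ge2$. So \eqref{eq:pn} gives
\begin{equation}\label{eq:kernel}
 \max_yp_d(y)\le\kappa(a)/\pi\qquad\text{for all integers }d\ge\max(0,2a-2).
\end{equation}

\subsection{Collision expansion}
For a pair $I=\{i,j\}\subset\{1,\dots,q\}$ and real $\tau$, let
$\mathcal C(\tau,I):=\{S^i_{\lfloor\tau\rfloor}=S^j_{\lfloor\tau\rfloor}\}$. The exponent in
\eqref{eq:replica} is at most $\beta^2\int_s^{t+1}\sum_I\one_{\mathcal C(\tau,I)}\,d\tau$.
Expanding the exponential gives $\E[X_{s,t}^q]\le\sum_{r\ge0}T_r$, where $T_0=1$ and
\[
 T_r:=\beta^{2r}\sum_{I_1,\dots,I_r}\int_{s<\tau_1<\dots<\tau_r<t+1}
 \rP_0^{\otimes q}\Big(\bigcap_{k=1}^r\mathcal C(\tau_k,I_k)\Big)\,d\tau_1\cdots d\tau_r .
\]
Because the $\tau_k$ are real, simultaneous collisions need no separate treatment.

We record the \emph{age} of each walk, that is, the time since it last appeared in a pair.
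For $\mathbf a\in[0,\infty)^q$, $I=\{i,j\}$ and $h>0$, let $\mathbf a[I,h]$ be obtained by adding $h$
to all entries of $\mathbf a$ and then setting entries $i$ and $j$ to zero. Put
\[
 \kappa_I(\mathbf a,h):=\kappa\Big(h+\frac{a_i+a_j}2\Big).
\]
Start from $\tau_0:=s$ and $\mathbf a^0:=(0,0,s,\dots,s)$, and let $h_k:=\tau_k-\tau_{k-1}$ and
$\mathbf a^k:=\mathbf a^{k-1}[I_k,h_k]$.

Condition on each walk $S^i$ up to time $\lfloor\tau_{k-1}-a^{k-1}_i\rfloor$. This determines the
first $k-1$ collision events. If $I_k=\{i,j\}$, then $S^i-S^j$ at time $\lfloor\tau_k\rfloor$ is a
known vector plus $d$ fresh random walk steps, where $d\ge2h_k+a_i^{k-1}+a_j^{k-1}-2$.
By \eqref{eq:kernel} and induction,
\begin{equation}\label{eq:chain}
 \rP_0^{\otimes q}\Big(\bigcap_{k=1}^r\mathcal C(\tau_k,I_k)\Big)
 \le\prod_{k=1}^r\frac{\kappa_{I_k}(\mathbf a^{k-1},h_k)}\pi .
\end{equation}

\subsection{A test function}
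Define $\varphi(\mathbf a):=\prod_{i=1}^q\psi(a_i)^{-\gamma}$ and $\rho:=1-\eta\ell/(5L)$.

\begin{lemma}\label{lem:test}
If $m_0$ is large enough, then every $\mathbf a\in[0,\infty)^q$ that vanishes on some pair $J$ satisfies
\[
 \frac{\beta^2}\pi\sum_I\int_0^t\kappa_I(\mathbf a,h)\,
 \frac{\varphi(\mathbf a[I,h])}{\varphi(\mathbf a)}\,dh\le\rho .
\]
\end{lemma}

\begin{proof}
For $I=J$ the ratio is at most one, so the integral is at most $\log\psi(t)\le L-\ell+C$.
For the other pairs, write $\kappa_I=\kappa_I(\mathbf a,h)$ and introduce
\[
 F(h):=\prod_{i\notin J}\Big(\frac{\psi(a_i)}{\psi(a_i+h)}\Big)^{\gamma},\qquad
 \Gamma(h):=\sum_{i\notin J}\kappa(a_i+h),\qquad\text{so that}\quad F'=-\gamma\Gamma F .
\]
If $I=\{i,j\}$ is disjoint from $J$, convexity gives
$\kappa_I\le\frac12\kappa(a_i+h)+\frac12\kappa(a_j+h)$. If $j\in J$ and $i\notin J$, then
$\kappa_I\le4\kappa(a_i+h)$. Summing,
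\begin{equation}\label{eq:sumkappa}
 \sum_{I\ne J}\kappa_I\le\Big(\frac{q-3}2+8\Big)\Gamma=\frac{q+13}2\,\Gamma .
\end{equation}
Next, \eqref{eq:kappa} and the inequality of arithmetic and geometric means give
$\psi(a_i+h)\psi(a_j+h)\le C\kappa_I^{-2}$. Hence
\[
 \frac{\varphi(\mathbf a[I,h])}{\varphi(\mathbf a)}
 =F(h)\Big(\frac{\psi(a_i+h)\psi(a_j+h)}{\psi(h)^2}\Big)^\gamma
 \le C^\gamma F(h)\,(h\kappa_I)^{-2\gamma}.
\]
There are fewer than $q^2$ pairs, so
$\sum_{I\ne J}\kappa_I^{1-2\gamma}\le q^{4\gamma}(\sum_{I\ne J}\kappa_I)^{1-2\gamma}$ by H\"older's
inequality. With \eqref{eq:sumkappa}, this yields
\begin{equation}\label{eq:off}
 \sum_{I\ne J}\kappa_I\frac{\varphi(\mathbf a[I,h])}{\varphi(\mathbf a)}
 \le(Cq^4)^\gamma\,\frac{q+13}{2\gamma}\,(-F')\,(h\Gamma)^{-2\gamma}.
\end{equation}
Since $\gamma\le1$, $\psi'\le C$ and $1/\psi\le\kappa$, we also have
\[
 1-F(h)\le\sum_{i\notin J}\frac{\psi(a_i+h)-\psi(a_i)}{\psi(a_i+h)}\le Ch\,\Gamma(h).
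\]
We may therefore replace $h\Gamma$ by $1-F$ in \eqref{eq:off}, after increasing $C$.
As $\int_0^t(-F')(1-F)^{-2\gamma}dh\le1/(1-2\gamma)$, the integral of the left side of
\eqref{eq:off} is at most
\[
 \frac{(Cq^4)^\gamma}{1-2\gamma}\cdot\frac{q+13}{m}\cdot\frac{\ell}{1+\eta}
 \le\Big(1-\frac\eta3\Big)\ell
\]
for large $m_0$. Add the term $I=J$ and use \eqref{eq:window}. The quantity in the lemma is at most
$(L-\eta\ell/3+C)/(L-C)$, and this is at most $\rho$ for large $m_0$.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{prop:moments}}
The vector $\mathbf a^r$ has two zero entries, and the others are at most $t+1$. Thus
\[
 1\le\Big(\frac{\psi(t+1)}{\psi(s)}\Big)^{\gamma(q-2)}\frac{\varphi(\mathbf a^r)}{\varphi(\mathbf a^0)}
 \le\Big(\frac{Ct}s\Big)^{\gamma q}\ \prod_{k=1}^r\frac{\varphi(\mathbf a^k)}{\varphi(\mathbf a^{k-1})}.
\]
Multiply \eqref{eq:chain} by this inequality, and let each $h_k$ range over $(0,t)$.
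Applying Lemma~\ref{lem:test} to $(I_r,h_r),\dots,(I_1,h_1)$ in this order gives
$T_r\le\rho^r(Ct/s)^{\gamma q}$. Consequently
\[
 \E[X_{s,t}^q]\le\frac{5L}{\eta\ell}\Big(\frac{Ct}s\Big)^{\gamma q},
\]
and the proposition follows from $\|X_{s,t}\|_m\le\|X_{s,t}\|_q$. \qed

\section{Proof of the lower bound in Theorem \ref{thm:main}}\label{sec:lower}

In this section $K\ge4$ is a fixed integer, unrelated to the $K$ of Section~\ref{sec:upper}, and
$A=A(K)$ is a large fixed constant. Let $s_k:=\lceil N^{k/K}\rceil$. For $1\le k\le K-3$, the $k$-th
\emph{block} is the time interval $[2s_k,s_{k+1}]$, and we put
\[
 W_k(x):=\rE_x\Big[\prod_{2s_k\le n\le s_{k+1}}\xi(n,S_n)\,\one_{\mathcal D_k(x)}\Big],
\]
where
\[
 \mathcal D_k(x):=\Big\{|S_{2s_k}-x|\le A\sqrt{s_k},\
 \max_{2s_k\le n\le s_{k+1}}|S_n-x|\le A\sqrt{s_{k+1}}\Big\}.
\]
Unless indicated otherwise, $k$ ranges over $1,\dots,K-3$. Let $\lambda_k:=(K-k)^{-1/2}$, and let
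$\mathcal G$ be the $\sigma$-field generated by the environment in the blocks.

\begin{proposition}\label{prop:point}
There are constants $A$ and $C$ such that, with high probability, some $x\in\B(\sqrt N)$ satisfies
$\log W_k(x)\ge\lambda_k\sqrt{2L/K}-C$ for every $k$.
\end{proposition}

\begin{proposition}\label{prop:glue}
For every $x\in\Z^2$, almost surely,
\[
 \E\Big[\Big(\log Z_N(x)-\sum_k\log W_k(x)\Big)_-\,\Big|\,\mathcal G\Big]\le C(\log L)^{3/2}.
\]
\end{proposition}

\begin{proof}[Proof of the lower bound]
Let $x_*$ be the first maximizer of $\sum_k\log W_k$ on $\B(\sqrt N)$ in some fixed order.
It is $\mathcal G$-measurable, so Proposition~\ref{prop:glue} holds at $x_*$. By Markov's inequality
and Proposition~\ref{prop:point}, with high probability,
\[
 \frac{\mathfrak M_N}{\sqrt L}\ge\frac{\log Z_N(x_*)}{\sqrt L}
 \ge\sqrt{\frac2K}\,\sum_{j=3}^{K-1}j^{-1/2}-o(1).
\]
The first term on the right tends to $2\sqrt2$ as $K\to\infty$.
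\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:point}]
\emph{Step 1: one block.} Write $X:=X_{2s_k,s_{k+1}}$ and $W:=W_k(0)\le X$.
Proposition~\ref{prop:moments} with $\eta=\frac12$ and $m=m_0$ gives $\E X^4\le U$ for a constant
$U=U(K)\ge2$. Lemma~\ref{lem:second}(c) gives
$\liminf_N\E X^2\ge(1-\lambda_k^2)^{-1}>e^{\lambda_k^2}$. By Doob's inequality,
$\E[X-W]=1-\rP_0(\mathcal D_k(0))\le 3/A^2$. Therefore
\[
 \E X^2-\E W^2\le2\,\E\big[(X-W)^{1/2}X^{3/2}\big]\le 2\sqrt{3U}/A .
\]
For large $A$, Lemma~\ref{lem:tails}(b) thus applies to $W$ with $\lambda=\lambda_k$ and some
$\delta=\delta(K)>0$. Take $g=\sqrt{2L/K}$ there. The events
$\mathcal A_k(x):=\{\log W_k(x)\ge\lambda_k(g-g_0)\}$ then have probability
\[
 P_k\ge\PP(G\ge g)=N^{-1/K-o(1)}.
\]

\emph{Step 2: second moment.} Let $\mathcal A(x):=\bigcap_k\mathcal A_k(x)$, and let $\mathcal N$ count
the $x\in\B(\sqrt N)$ for which $\mathcal A(x)$ occurs. Different blocks are independent, so
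$\PP(\mathcal A(x))=P:=\prod_kP_k$. Within block $k$, the events $\mathcal A_k(x)$ and
$\mathcal A_k(y)$ are independent if $|x-y|>2A\sqrt{s_{k+1}}$. If this inequality holds for all $k$,
then $\PP(\mathcal A(x)\cap\mathcal A(y))=P^2$. Otherwise let $j$ be the first index at which it fails.
Dropping $\mathcal A_k(y)$ for $k\ge j$ gives
\[
 \PP(\mathcal A(x)\cap\mathcal A(y))\le P^2\prod_{k=j}^{K-3}P_k^{-1}\le P^2N^{(K-2-j)/K+o(1)} .
\]
The proportion of pairs $(x,y)$ with a given $j$ is at most $CN^{(j+1-K)/K}$. Hence
$\E[\mathcal N^2]\le(1+N^{-1/K+o(1)})(\E\mathcal N)^2$, and so $\PP(\mathcal N\ge1)\to1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:glue}]
For an entry point $v=(2s_k,z)$ and an exit point $u=(s_{k+1},y)$ of block $k$, let
\[
 w_k(v,u):=\rE_v\Big[\prod_{2s_k\le n\le s_{k+1}}\xi(n,S_n)\,
 \one_{\mathcal D_k(x)}\one_{\{S_{s_{k+1}}=y\}}\Big],\qquad
 \mu_k(v,u):=\frac{p_{2s_k}(z-x)\,w_k(v,u)}{W_k(x)} .
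\]
Each $\mu_k$ is a $\mathcal G$-measurable probability measure, and $w_k\ge s_kW_k(x)\mu_k$ by
\eqref{eq:pn}. Let $\mu:=\bigotimes_k\mu_k$ and $u_0:=(0,x)$. Keep in $Z_N(x)$ only the paths in
$\bigcap_k\mathcal D_k(x)$, and decompose according to their entry and exit points $(v_k,u_k)$:
\begin{align*}
 Z_N(x)&\ge\sum_{(v_k,u_k)_k}Z_N(u_{K-3})\prod_kZ(u_{k-1},v_k)\,w_k(v_k,u_k)\\
 &\ge\prod_kW_k(x)\int Z_N(u_{K-3})\prod_k\big(s_kZ(u_{k-1},v_k)\big)\,d\mu .
\end{align*}
By Jensen's inequality, the negative part in the proposition is at most
\begin{equation}\label{eq:jensen}
 \int\Big[\big(\log Z_N(u_{K-3})\big)_-+\sum_k\big(\log(s_kZ(u_{k-1},v_k))\big)_-\Big]\,d\mu .
\end{equation}
For fixed points $(v_k,u_k)_k$, the integrand uses only the environment outside the blocks, so it is
independent of $\mathcal G$. It remains to bound its mean on the support of $\mu$.

The first term has mean at most $C(\log L)^{3/2}$, by Lemmas~\ref{lem:second}(a)
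and~\ref{lem:tails}(a). For the other terms, note that $u_{k-1}$ and $v_k$ are $s_k$ time units apart
($2s_1$ if $k=1$) and at most $2A\sqrt{s_k}$ apart in space. Their parities match, because both can be
reached from $(0,x)$. The local central limit theorem \cite[Theorem~2.1.3]{LL} therefore gives
$\E Z(u_{k-1},v_k)\ge c/s_k$, while Lemma~\ref{lem:second}(b) gives
$\E[Z(u_{k-1},v_k)^2]\le C/s_k^2$. Lemma~\ref{lem:tails}(a), applied to $Z(u_{k-1},v_k)$ divided by
its mean, shows that the $k$-th term of the sum in \eqref{eq:jensen} has mean at most $C$.
\end{proof}

\end{document}
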